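\documentclass{amsart}
\usepackage{amssymb}
\usepackage{tikz-cd}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\mono}{\rightarrowtail}
\newcommand{\epi}{\twoheadrightarrow}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Img}{Im}

\title[The transfinite Mittag-Leffler criterion]{A short proof of the transfinite Mittag-Leffler criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Carelli and Ivanov characterized the inverse sequences $S$ with ${\lim}^1S=0$ by means of completions along the transfinite image filtration. We give a short self-contained proof of their theorem. The image filtration induces a filtration of ${\lim}^1S$, and one application of the snake lemma identifies its jumps with the obstructions that appear in the criterion. The proof works in any abelian category with exact small products and a generator.
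\end{abstract}

\maketitle

\section*{Introduction}

The derived limit ${\lim}^1$ measures the failure of exactness of the limit of inverse sequences $S_0\leftarrow S_1\leftarrow\cdots$. Its place in algebraic topology goes back to Milnor \cite{Milnor}. For abelian groups it vanishes under the Mittag-Leffler condition of Grothendieck \cite{EGA}, and for countable groups this condition is also necessary \cite{Gray}. In a general abelian category with exact products, even a sequence of epimorphisms can have a nonzero derived limit, by an example of Neeman \cite{Neeman02}. Roos \cite{Roos} ruled this out for categories which in addition have small direct sums and a generator.

In the setting of Roos, Carelli and Ivanov \cite{CI} found a condition that is both necessary and sufficient. Let $I(S)\subseteq S$ be the subsequence with terms $\Img(S_{i+1}\to S_i)$. Iterating $I$, and taking intersections at limit ordinals, one obtains the \emph{transfinite image filtration} $I^\alpha(S)$. For a limit ordinal $\lambda$ put
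\[
\widehat S^\lambda=\lim_{\alpha<\lambda}S/I^\alpha(S),
\qquad
C^\lambda=\Coker(S\to\widehat S^\lambda),
\]
and call $S$ \emph{$\lambda$-complete} if $C^\lambda=0$. The purpose of this note is to give a simpler proof of the main theorem of \cite{CI} (Th.~\ref{th:main} below).

\begin{theorem*}[Carelli--Ivanov]
Let $S$ be an inverse sequence in an abelian category with exact small products and a generator. The following conditions are equivalent:
\begin{enumerate}
\item ${\lim}^1S=0$;
\item $\lim C^\lambda=0$ for every limit ordinal $\lambda$;
\item $C^\lambda=0$ for every limit ordinal $\lambda$ of countable cofinality, and $\lim C^\lambda=0$ for every other limit ordinal $\lambda$.
\end{enumerate}
\end{theorem*}

Small direct sums are also assumed in \cite{CI}; we do not need them.

The original proof goes through \emph{local} sequences, those with $\lim={\lim}^1=0$. These are shown to be closed under limits by describing them as the objects orthogonal to an endomorphism of a generator of the category of inverse sequences. One transfinite induction shows that all the quotients and completions of the filtration have zero limit, and a second shows that under (2) they are local. The implication $(1)\Rightarrow(2)$ is treated separately. Condition (3) is reached by a chain of reductions to a diagonal inverse sequence, and the theorem of Roos is quoted.

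We filter the object ${\lim}^1S$ itself, by the images $L^\alpha$ of ${\lim}^1I^\alpha(S)$. This filtration does not move at successor ordinals and eventually reaches zero. At a limit ordinal the snake lemma gives (Prop.~\ref{prop:filtration})
\[
\Big(\bigcap_{\alpha<\lambda}L^\alpha\Big)\Big/L^\lambda\ \cong\ \lim C^\lambda ,
\]
with no hypothesis on $S$. Both directions of $(1)\Leftrightarrow(2)$ can be read off from this formula, and local sequences are not needed. The equivalence $(2)\Leftrightarrow(3)$ holds for each $\lambda$ separately, because $C^\lambda$ consists of epimorphisms whenever $\lambda$ has countable cofinality (Prop.~\ref{prop:countable}). This replaces the diagonal argument. The criterion contains the theorem of Roos as the case $I(S)=S$, so we prove that theorem too (Prop.~\ref{prop:Roos}). Only elementary facts about abelian categories are taken for granted.

Several of the ideas have earlier sources. The plan of descending along the image filtration until the theorem of Roos applies is that of \cite{CI}. For abelian groups, transfinite image subsequences were studied by Boardman \cite[\S3]{Boardman}. His Mittag-Leffler exact sequence is the case $\lambda=\omega$ of the formula above, and that case of Proposition~\ref{prop:countable} also belongs to his treatment. The same exact sequence is used for modules by Zeng and Dai \cite[\S5]{ZD2}. They have also shown that an $\omega$-complete sequence can have nonzero derived limit \cite[Th.~B]{ZD1}, so the higher ordinals cannot be dropped. For the filtration $p^\alpha A$ of an abelian group, a condition analogous to (2) was related to cotorsion groups by Mines \cite{Mines}. Finally, Lemma~\ref{lemma:effacement} is a weak form of the existence of projective effacements, a notion from \cite{Tohoku} that is used in \cite{Roos}. We claim no originality for \S\ref{subsec:epi}.

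\section{Inverse sequences}

\subsection{The limit and the derived limit}

Throughout, $\cA$ is an abelian category with exact small products and a generator $G$. Thus a morphism $h:A\to B$ is zero as soon as $hg=0$ for all $g:G\to A$. All small limits exist in $\cA$ and are left exact.

For an inverse sequence $S$ with maps $f_i:S_{i+1}\to S_i$, put $\Pi S=\prod_iS_i$. Let $F$ be the endomorphism of $\Pi S$ with ${\rm pr}_iF=f_i\,{\rm pr}_{i+1}$, and let $d=1-F$. Then
\begin{equation}
\lim S=\Ker d,\qquad {\lim}^1S=\Coker d .
\end{equation}
This is the usual description of ${\lim}^1$, which is also the one used in \cite{CI}, and we take it as the definition. The functor $\Pi$ is exact and commutes with limits, and $F$ is natural in $S$. In particular, the snake lemma gives the natural six-term exact sequence for $\lim$ and ${\lim}^1$, and ${\lim}^1$ is right exact.

The morphism $F$ is the projection omitting $S_0$ followed by $\prod_if_i$. Since products are exact,
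\begin{equation}\label{eq:imageF}
\Img F=\Pi I(S).
\end{equation}
We call $S$ \emph{epimorphic} if all the $f_i$ are epimorphisms or, equivalently, if $F$ is an epimorphism.

\subsection{Epimorphic inverse sequences}\label{subsec:epi}

\begin{lemma}\label{lemma:effacement}
For every object $A$ there is an epimorphism $e:A'\epi A$ such that each composite $G\to A'\xrightarrow{e}A$ lifts along every epimorphism onto $A$.
\end{lemma}

\begin{proof}
Let $Y$ be the set of morphisms $y:G\to A$ that fail to lift along some epimorphism, and choose such an epimorphism $e_y:A_y\epi A$ for each $y\in Y$. Define $e$ as the pullback of the epimorphism $\prod_{y\in Y}e_y$ along the diagonal $A\to\prod_{y\in Y}A$. Then $e$ is an epimorphism. It factors through every $e_y$, so no element of $Y$ factors through $e$.
\end{proof}

\begin{proposition}[Roos {\cite[Th.~3.1]{Roos}}]\label{prop:Roos}
If $E$ is epimorphic, then ${\lim}^1E=0$. If moreover $\lim E=0$, then $E=0$.
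\end{proposition}

\begin{proof}
Take $e:A'\epi\Pi E$ as in Lemma~\ref{lemma:effacement}, and let $N$ be the set of morphisms $G\to\Pi E$ that factor through $e$. Since $G$ is a generator and $e$ is an epimorphism, a morphism out of $\Pi E$ that annihilates $N$ is zero.

Every element of $N$ lifts along the epimorphism $Fe$, so $N\subseteq FN$. Hence for $y\in N$ we can choose $y=y^0,y^1,y^2,\dots$ in $N$ with $y^n=Fy^{n+1}$. In components, $y^n_i=f_i\,y^{n+1}_{i+1}$. Define $x:G\to\Pi E$ by $x_i=-\sum_{n=1}^iy^n_i$. Then
\[
x_i-f_ix_{i+1}=-\sum_{n=1}^{i}y^n_i+\sum_{n=0}^{i}y^n_i=y_i,
\]
that is, $y=dx$. Thus $\Pi E\epi{\lim}^1E$ annihilates $N$, and ${\lim}^1E=0$.

For each $i$ the morphisms $y^n_{i+n}:G\to E_{i+n}$, $n\geq0$, are compatible, so $y_i$ factors through $\lim E$. If $\lim E=0$, it follows that $N=\{0\}$. Then the identity of $\Pi E$ is zero, and $E=0$.
\end{proof}

\section{Transfinite filtration of the derived limit}

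\subsection{The image filtration of the product}

Fix an inverse sequence $S$, and put $P=\Pi S$ and $P^\alpha=\Pi I^\alpha(S)$. The letter $\lambda$ always denotes a nonzero limit ordinal. By \eqref{eq:imageF} and the properties of $\Pi$, the $P^\alpha$ form a decreasing chain of $F$-stable subobjects with
\begin{equation}
P^0=P,\qquad P^{\alpha+1}=FP^\alpha,\qquad P^\lambda=\bigcap_{\alpha<\lambda}P^\alpha .
\end{equation}
Moreover, $\widehat P^\lambda:=\lim_{\alpha<\lambda}P/P^\alpha$ is identified with $\Pi\widehat S^\lambda$, and we have an exact sequence compatible with $F$:
\begin{equation}\label{eq:completion}
0\longrightarrow P^\lambda\longrightarrow P\xrightarrow{\ u\ }\widehat P^\lambda\longrightarrow\Pi C^\lambda\longrightarrow0 .
\end{equation}

\begin{lemma}\label{lemma:mono}
For every ordinal $\alpha$, the endomorphism of $P/P^\alpha$ induced by $d$ is a monomorphism.
\end{lemma}

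\begin{proof}
Put $X=d^{-1}(P^\alpha)$. If $X\subseteq P^\beta$ for some $\beta<\alpha$, then $1=d+F$ gives
\[
X\subseteq dX+FX\subseteq P^\alpha+P^{\beta+1}=P^{\beta+1}.
\]
The inclusion $X\subseteq P^\beta$ holds for $\beta=0$ and passes to limit ordinals, so $X\subseteq P^\alpha$.
\end{proof}

\subsection{The induced filtration and its jumps}

Put $L={\lim}^1S$, let $q:P\epi L$ be the cokernel of $d$, and set $L^\alpha=q(P^\alpha)$. This is a decreasing chain of subobjects of $L^0=L$.

\begin{proposition}\label{prop:filtration}
The filtration $L^\alpha$ has the following properties.
\begin{enumerate}
\item[(a)] $L^{\alpha+1}=L^\alpha$ for every ordinal $\alpha$.
\item[(b)] $L^\mu=0$ for some ordinal $\mu$.
\item[(c)] $\big(\bigcap_{\alpha<\lambda}L^\alpha\big)/L^\lambda\cong\lim C^\lambda$ for every limit ordinal $\lambda$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) This follows from $qF=q$.

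(b) The subsets $\cA(G,P^\alpha)$ of the set $\cA(G,P)$ cannot decrease strictly at every ordinal, so $\cA(G,P^{\mu+1})=\cA(G,P^\mu)$ for some $\mu$. Since $G$ is a generator, $P^{\mu+1}=P^\mu$, which says that $I^\mu(S)$ is epimorphic. By Proposition~\ref{prop:Roos} we have $P^\mu=dP^\mu$, and hence $q(P^\mu)=0$.

(c) By Lemma~\ref{lemma:mono} the sequences
\[
0\longrightarrow P/P^\alpha\xrightarrow{\ d\ }P/P^\alpha\longrightarrow L/L^\alpha
\]
are exact. Their limit over $\alpha<\lambda$ is the bottom row of a commutative diagram with exact rows
\[
\begin{tikzcd}
& P \ar[r,"d"] \ar[d,"u"] & P \ar[r,"q"] \ar[d,"u"] & L \ar[r] \ar[d] & 0\\
0 \ar[r] & \widehat P^\lambda \ar[r,"d"] & \widehat P^\lambda \ar[r] & \lim\limits_{\alpha<\lambda}L/L^\alpha . &
\end{tikzcd}
\]
The right vertical arrow has kernel $\bigcap_{\alpha<\lambda}L^\alpha$, and the kernel and cokernel of $u$ are given by \eqref{eq:completion}. So the snake lemma yields an exact sequence
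\[
P^\lambda\xrightarrow{\ q\ }\bigcap_{\alpha<\lambda}L^\alpha\longrightarrow\Pi C^\lambda\xrightarrow{\ d\ }\Pi C^\lambda .
\]
The first arrow has image $L^\lambda$, and the last one has kernel $\lim C^\lambda$.
\end{proof}

\subsection{Ordinals of countable cofinality}

\begin{proposition}\label{prop:countable}
If $\lambda$ has countable cofinality, then $C^\lambda$ is epimorphic.
\end{proposition}

\begin{proof}
Choose $\alpha_0<\alpha_1<\cdots$ cofinal in $\lambda$, and regard $P^{\alpha_n}\mono P\epi P/P^{\alpha_n}$ as a short exact sequence of inverse sequences indexed by $n$. The middle one is constant, so its derived limit is zero. The six-term sequence therefore gives an isomorphism $\Pi C^\lambda\cong{\lim}^1_n\,P^{\alpha_n}$, which commutes with $F$ by naturality. Since ${\lim}^1$ is right exact,
\[
\Coker(F:\Pi C^\lambda\to\Pi C^\lambda)\cong{\lim}^1_n\,\big(P^{\alpha_n}/P^{\alpha_n+1}\big).
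\]
The maps of the inverse sequence on the right are zero, because $\alpha_{n+1}\geq\alpha_n+1$. Hence its derived limit is the cokernel of an identity morphism, and it vanishes.
\end{proof}

\section{The transfinite Mittag-Leffler criterion}

\begin{theorem}[{\cite[Th.~3.1]{CI}}]\label{th:main}
For an inverse sequence $S$ in $\cA$, with $C^\lambda=\Coker(S\to\widehat S^\lambda)$, the following conditions are equivalent:
\begin{enumerate}
\item ${\lim}^1S=0$;
\item $\lim C^\lambda=0$ for every limit ordinal $\lambda$;
\item $C^\lambda=0$ for every limit ordinal $\lambda$ of countable cofinality, and $\lim C^\lambda=0$ for every other limit ordinal $\lambda$.
\end{enumerate}
\end{theorem}

\begin{proof}
$(1)\Leftrightarrow(2)$. By Proposition~\ref{prop:filtration}(a) and (c), condition (2) says that the filtration $L^\alpha$ is constant. It begins with ${\lim}^1S$ and reaches $0$ by (b). So it is constant if and only if ${\lim}^1S=0$.

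$(2)\Leftrightarrow(3)$. If $\lambda$ has countable cofinality, then $C^\lambda$ is epimorphic by Proposition~\ref{prop:countable}. So $\lim C^\lambda=0$ is equivalent to $C^\lambda=0$ by Proposition~\ref{prop:Roos}.
\end{proof}

\begin{remark}
The proof also describes ${\lim}^1S$ when it is not zero: it is built from the objects $\lim C^\lambda$ by a transfinite filtration. Lemma~\ref{lemma:mono} gives $P^\alpha\cap dP=dP^\alpha$, so the terms of this filtration are $L^\alpha\cong{\lim}^1I^\alpha(S)$, in agreement with \cite[Prop.~1.1]{CI}. For $\lambda=\omega$, Proposition~\ref{prop:filtration} becomes Boardman's short exact sequence
\[
{\lim}^1I^\omega(S)\mono{\lim}^1S\epi\lim C^\omega .
\]
\end{remark}

\end{document}
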